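\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Frequency Marching with Few Branches: Dihedral and Projected Multireference Alignment without Genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{dihedral multireference alignment (MRA)} one observes noisy copies of a signal, each shifted and possibly reversed at random. In \emph{projected MRA} the shifted copies are folded in half by a projection. The existing efficient algorithms with guarantees assume a generic signal and an exact third moment. That of Weicht and Wein also needs the length to be a power of two, and rests on two rank conjectures. We give a polynomial-time algorithm for both models and all lengths $n\ge5$ that inverts the third moment of \emph{every} signal with non-vanishing Fourier coefficients. It therefore recovers the orbit of such a signal whenever the third moment determines it. The algorithm tolerates noise. For $n\ge9$ and a slightly perturbed arbitrary signal, it uses $(1+\sigma)^6\,\mathrm{poly}(n)$ samples at noise level $\sigma$. Without the non-vanishing hypothesis, inversion is NP-hard. The main step is to show that a search for the unknown signs can branch only at palindromes, which keeps the search tree polynomial in size. We also prove both rank conjectures.
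\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Multireference alignment (MRA)} asks for a signal $x\in\R^n$, given independent observations
\begin{equation}\label{eq:model}
Y_i=P(g_i\cdot x)+\sigma\xi_i,\qquad i=1,\dots,N.
\end{equation}
Here $g_i$ is a uniformly random element of a finite group, $P$ is a known linear map, and $\xi_i$ is standard Gaussian noise. The classical problem has cyclic shifts and $P=I$. We study the two variants treated by Weicht and Wein~\cite{WW}, which imitate the non-commutativity and the tomographic projection of cryo-electron microscopy.
\begin{itemize}
\item In \emph{dihedral MRA}~\cite{BELS}, the group is the dihedral group $\mathcal D_n$ of shifts and reversals, and $P=I$.
\item In \emph{projected MRA}~\cite{BBK,WW}, the length $n$ is even, the group consists of the cyclic shifts, and $(Px)[j]=x[j]+x[n-1-j]$ for $0\le j<n/2$.
\end{itemize}
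The projection erases the frequency $n/2$. We put $F=\Z_n$ in the first model and $F=\Z_n\setminus\{n/2\}$ in the second. A \emph{signal} is a real vector whose unitary Fourier transform $\hat x$ is supported on $F$. In both models the target is the $\mathcal D_n$-orbit of $x$, and the error is measured by $\dist(x,y)=\min_{g\in\mathcal D_n}\|x-g\cdot y\|$.

\paragraph{Method of moments.}
At high noise, the number of samples is governed by the lowest moment that identifies the orbit~\cite{BBK,PWB}. The first two moments contain no information about the phases of $\hat x[k]$ for $k\ne0$, so $\Omega(\sigma^6)$ samples are needed. To match this bound we work with
\[
T(x)=\E_g\big[(P(g\cdot x))^{\otimes3}\big].
\]
For cyclic MRA, the third moment can be inverted efficiently and stably under one explicit hypothesis: no Fourier coefficient vanishes~\cite{BBM,PWB}. We ask what can be done in the two variants under the same hypothesis.

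\paragraph{Known algorithms and their limitations.}
In our models the third moment reveals only the cosine of each phase of the bispectrum. Frequency marching therefore meets an unknown sign at every step. Edidin and Katz~\cite{EK} established generic identifiability in the dihedral model, by an argument that leaves an exponential search over these signs.

Two efficient algorithms followed. Weicht and Wein~\cite{WW} halve the problem recursively, using the subspace--variety intersection method of~\cite{JLV}. They treat generic signals whose length is a power of two, assuming that certain symbolic matrices have full column rank. Balanov, Katz, Bendory and Edidin~\cite{BKBE} treat a projected model of odd length. They branch on each sign and discard the wrong branch by a consistency check, under a generic assumption which ensures that only one branch survives. As noted in~\cite{WW}, their method appears to extend to the dihedral model.

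Both guarantees concern exact moments, and both impose genericity conditions beyond non-vanishing. Robustness to noise is posed as an open problem in~\cite{WW}.

\paragraph{Our contributions.}
Throughout, $n\ge5$, the results apply to both models, and $C$ denotes an absolute constant that may change between occurrences. Tensors carry the Frobenius norm. Our algorithms use real arithmetic, with roots and trigonometric functions at unit cost.

\begin{definition}
For $L\ge2$, a signal $x$ is \emph{$L$-bounded} if $L^{-1}\le|\hat x[k]|\le L$ for all $k\in F$. It is \emph{non-vanishing} if it is $L$-bounded for some $L$.
\end{definition}

\begin{theorem}[Exact moments]\label{thm:exact}
There is a polynomial-time algorithm that, given $T(x)$ for any non-vanishing signal $x$, outputs a signal $y$ with $T(y)=T(x)$ and decides whether $T(x)$ determines the orbit of $x$. In particular, it recovers the orbit whenever $T(x)$ determines it. For $n\ge9$ this is the case for generic $x$.
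\end{theorem}

\begin{theorem}[Noisy moments]\label{thm:noisy}
Let $x$ be $L$-bounded and let $\|\widetilde T-T(x)\|\le\eps\le L^{-C}$. Given $\widetilde T$, $L$ and $\eps$, the algorithm runs in time $\mathrm{poly}(n)$ and outputs a signal $y$ with
\[
\|T(y)-T(x)\|\le(nL)^C\sqrt\eps .
\]
\end{theorem}

To pass from moments to orbits, define
\[
\Delta(x,r)=\inf\{\|T(y)-T(x)\|: y\text{ a signal},\ \dist(x,y)\ge r\}.
\]
Any method that sees only an approximation of $T(x)$ needs that approximation to be accurate to about $\Delta(x,r)$ in order to guarantee error $r/2$.

\begin{theorem}[Recovery from samples]\label{thm:samples}
Let $r,\delta\in(0,1)$. In each of the following cases, an algorithm running in time $\mathrm{poly}(n,N)$ uses $N$ samples from~\eqref{eq:model} and outputs $y$ with $\dist(x,y)\le r$, with probability at least $1-\delta$. The algorithm is given $\sigma$, $\delta$, and $L$ or $\nu$.
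\begin{enumerate}
\item[(a)] The signal $x$ is $L$-bounded, $T(x)$ determines its orbit, and
\[
N\ge\frac{(nL)^C(1+\sigma)^6}{\delta\,\min\{1,\Delta(x,r)\}^4}.
\]
In this case $\Delta(x,r)>0$.
\item[(b)] We have $n\ge9$ and $x=x_0+\nu Z$, where $x_0$ is any signal with $\|x_0\|\le1$, $0<\nu\le1$, and $Z$ is a standard Gaussian signal; and
\[
N\ge\Big(\frac{n}{\nu\delta}\Big)^C\frac{(1+\sigma)^6}{r^2}.
\]
Here the probability includes the choice of $Z$.
\end{enumerate}
\end{theorem}

One might hope to recover the orbit of every non-vanishing signal, or to invert the third moment of every signal. Neither is possible.

\begin{theorem}[Limits]\label{thm:limits}
\begin{enumerate}
\item[(a)] Some non-vanishing signal of length $n$ shares its third moment with at least $2^{(n-2)/4}/(2n)$ orbits.
\item[(b)] There is an absolute constant $c>0$ such that the following task is NP-hard: given $T(x)$ for a signal with $|\hat x[k]|\in\{0,1\}$ for all $k$, find a signal $y$ with $\|T(y)-T(x)\|\le c$.
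\end{enumerate}
\end{theorem}

Finally, a separate argument makes the main theorems of~\cite{WW} unconditional.

\begin{theorem}[Rank conjectures]\label{thm:rank}
Let $d$ be a power of two. The symbolic matrices $M_{\mathrm{dMRA}}(d)$ for $d\ge4$ and $M_{\mathrm{pMRA}}(d)$ for $d\ge8$, defined in~\cite[Section~5]{WW}, have full column rank.
\end{theorem}

\paragraph{Further discussion and related work.}
Our algorithm builds on the branch-and-prune idea of~\cite{BKBE}. The new difficulty is that, without genericity, both branches may survive at many frequencies. Some signs affect the phases only by multiples of $\pi$, and we leave these to a linear system over $\mathbb F_2$. For the other signs, we show that two branches can survive only if the signs found so far have a palindromic symmetry. Two nearby palindromes force a periodicity, and this limits the number of branches. We prune using only a bounded number of measured angles at a time, so noise does not accumulate during the search.

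The four-term identity among bispectral phases that we use for pruning is classical in crystallography, where these cosines have long been studied~\cite{Hau}. The counting argument adapts ideas from combinatorics on words, namely the Fine--Wilf periodicity argument~\cite{FW} and the study of words with many palindromic prefixes~\cite{Fis}. The smoothed setting of Theorem~\ref{thm:samples}(b) follows the work of Liu and Moitra on $SO(3)$~\cite{LM}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:models} reduces both models to one problem about angles. Section~\ref{sec:method} describes the algorithm, and Section~\ref{sec:search} analyzes it. Section~\ref{sec:stability} proves a stability estimate. Theorems~\ref{thm:exact}--\ref{thm:samples} are proved in Section~\ref{sec:together}, Theorem~\ref{thm:limits} in Section~\ref{sec:limits}, and Theorem~\ref{thm:rank} in Section~\ref{sec:rank}. Section~\ref{sec:future} lists what remains open.

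\section{Preliminaries}\label{sec:prelim}

Angles lie in $\R/2\pi\Z$, and for an angle $u$ we write $|u|$ for its distance to $0$. We put $K=\lfloor(n-1)/2\rfloor$ and
\[
\hat x[k]=n^{-1/2}\sum_jx[j]e^{-2\pi ijk/n}=|\hat x[k]|e^{i\theta_k}.
\]
Thus $\theta_{-k}=-\theta_k$. A shift adds $2\pi jk/n$ to $\theta_k$ for some integer $j$, and the reflection $x[j]\mapsto x[-j]$ negates all phases.

A \emph{triple} is $t=(a,b,c)$ with $a,b,c\in F\setminus\{0\}$ and $a+b+c\equiv0\pmod n$, taken up to order. Its phase is $\omega_t=\theta_a+\theta_b+\theta_c$. It is \emph{ordinary} if none of $a,b,c$ equals $n/2$. We also write $\omega(a,b)=\theta_a+\theta_b-\theta_{a+b}$. Expanding gives
\begin{equation}\label{eq:cocycle}
\omega(a,b)+\omega(a+b,c)-\omega(a,b+c)-\omega(b,c)=0.
\end{equation}

\section{The Third Moment in the Two Models}\label{sec:models}

For $a,b,c\in F$ with $a+b+c\equiv0$, let $B_x(a,b,c)=\operatorname{Re}(\hat x[a]\hat x[b]\hat x[c])$. Versions of the next computation appear in~\cite{EK,BKBE,WW}.

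\begin{lemma}\label{lem:entries}
In a fixed orthonormal basis, at most $n^2$ entries of $T(x)$ are not identically zero. Each of them is a value of $B_x$ times a known constant of modulus between $1$ and $3$, and every value of $B_x$ occurs. Hence
\[
\max|B_x-B_y|\le\|T(x)-T(y)\|\le3n\max|B_x-B_y|.
\]
\end{lemma}

\begin{proof}
In the dihedral model use the Fourier basis. Averaging over shifts kills the entry $(a,b,c)$ unless $a+b+c\equiv0$. Averaging over the reflection then takes the real part.

In the projected model use the orthogonal vectors $v_k[j]=\cos(\pi k(2j+1)/n)$, for $0\le j,k<n/2$. Their squared norms are $n/2$ for $k=0$ and $n/4$ otherwise. If $R_\ell$ denotes the shift by $\ell$, then
\[
\langle v_k,PR_\ell x\rangle=\frac{\sqrt n}2\sum_{s=\pm1}e^{-\pi isk/n}e^{-2\pi isk\ell/n}\,\hat x[sk].
\]
Multiply three such expressions and average over $\ell$. Only the sign vectors with $\sum s_ik_i\equiv0$ remain, and for these $e^{-\pi i\sum s_ik_i/n}=\pm1$. If all $k_i$ are non-zero, at most one pair $\pm s$ remains, because $2k_i\not\equiv0$. After normalizing the basis, the entry is then $0$ or $\pm2B_x(s_1k_1,s_2k_2,s_3k_3)$. The other non-zero entries have indices $(0,k,k)$ up to order, and equal $2\sqrt2\,B_x(0,k,-k)$.
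\end{proof}

\begin{lemma}\label{lem:read}
There is an absolute constant $C_0$ with the following property. Let $x$ be $L$-bounded and let $\|\widetilde T-T(x)\|\le\eps\le L^{-C_0}$. From $\widetilde T$ one can compute estimates $m_0$ of $\hat x[0]$, $m_k$ of $|\hat x[k]|$ for $k\in F\setminus\{0\}$, and $c_t\in[-1,1]$ of $\cos\omega_t$ for each triple $t$, all with error at most
\[
\eps_1:=L^{C_0}\eps\le1.
\]
If $\widetilde T=T(y)$ for a signal $y$, then $y$ is non-vanishing and the estimates are the exact values for $y$.
\end{lemma}

\begin{proof}
Read off $B_x$ to accuracy $\eps$ by Lemma~\ref{lem:entries}, and use
\[
\hat x[0]=B_x(0,0,0)^{1/3},\qquad|\hat x[k]|^2=\frac{B_x(0,k,-k)}{\hat x[0]},\qquad\cos\omega_t=\frac{B_x(a,b,c)}{|\hat x[a]\hat x[b]\hat x[c]|}.
\]
Within distance $L^{-O(1)}$ of the true values these expressions are $L^{O(1)}$-Lipschitz. Clip the last estimate to $[-1,1]$.
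\end{proof}

Put $\alpha_t=\arccos c_t$. We call $\tau\ge\eps_1$ a \emph{valid tolerance} if $\min_\pm|\omega_t\pm\alpha_t|\le\tau$ for every ordinary triple $t$.

\begin{lemma}\label{lem:tol}
The tolerance $3\sqrt{\eps_1}$ is valid. If $|\sin\omega_t|\ge\gamma$ for every ordinary triple, then $\pi\eps_1/\gamma$ is valid.
\end{lemma}

\begin{proof}
For $u,v\in[0,\pi]$ we have
\[
|\cos u-\cos v|=2\sin\frac{u+v}2\,\sin\frac{|u-v|}2\ge\frac2\pi|u-v|\max\Big\{\frac{|u-v|}\pi,\frac{\sin u}2\Big\}.
\]
Apply this with $u=|\omega_t|$ and $v=\alpha_t$.
\end{proof}

\section{Method for Recovery}\label{sec:method}

Fix a valid tolerance $\tau$. The case $\tau=0$ is allowed and corresponds to exact moments. The algorithm first finds a polynomial number of candidates for the doubled phases $2\theta_k$. It then recovers the missing multiples of $\pi$ by linear algebra.

\subsection{Hard and Soft Pairs}

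A \emph{pair} is $(a,b)$ with $a,b\ge1$ and $a+b\le K$. Its \emph{level} is $a+b$. For the triple $t=(a,b,-a-b)$, choose $\beta(a,b)=\beta(b,a)\in\{\pm\alpha_t\}$ so that
\[
h(a,b):=\sin2\beta(a,b)\ge0.
\]
There are \emph{true signs} $s^*(a,b)=s^*(b,a)\in\{\pm1\}$ with $|\omega(a,b)-s^*(a,b)\beta(a,b)|\le\tau$.

The function $h$ takes at most $K^2/4$ values. By the pigeonhole principle we can find a threshold $\rho$ such that
\begin{equation}\label{eq:gap}
0\le\rho\le6K^2\tau\qquad\text{and}\qquad\text{no value of $h$ lies in }(\rho,\rho+24\tau].
\end{equation}
A pair is \emph{hard} if $h>\rho$, and \emph{soft} otherwise. Hard pairs thus have $h>\rho+24\tau$. For a soft pair, $2\beta$ is close to $0$ or $\pi$, so the sign has little effect on it:
\begin{equation}\label{eq:soft}
|2\beta-(-2\beta)|\le\pi\rho.
\end{equation}

\subsection{The Search Tree}

A \emph{triangle} is a set of three integers $i<j<k$ in $\{0,\dots,K\}$, written $ijk$. It inherits $\beta$, $h$ and hardness from the pair $(j-i,k-j)$.

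\begin{definition}
Let $S\subseteq\{0,\dots,K\}$ have at most five elements. A \emph{local solution} on $S$ is a choice of signs $s(t)\in\{\pm1\}$ for the triangles in $S$ such that, for all $i<j<k<m$ in $S$,
\begin{equation}\label{eq:local}
\big|(s\beta)(ijk)+(s\beta)(ikm)-(s\beta)(ijm)-(s\beta)(jkm)\big|\le4\tau.
\end{equation}
A \emph{labeling of depth $k$} is a symmetric function $\ell$ on the pairs of level at most $k$, equal to $0$ on soft pairs and to $\pm1$ on hard pairs. It is \emph{admissible} if every $S\subseteq\{0,\dots,k\}$ with $|S|\le5$ has a local solution that agrees with $\ell$ on hard triangles.
\end{definition}

Admissibility can be tested in polynomial time, since $S$ contains at most ten triangles. Restricting an admissible labeling to smaller depth keeps it admissible. The admissible labelings therefore form a tree, rooted at the empty labeling of depth $1$. By~\eqref{eq:cocycle}, the true signs of the hard pairs form an admissible labeling $\ell^*$ of depth $K$.

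\subsection{From Labelings to Signals}

Fix a triple $w=(a_0,b_0,c_0)$ with $1\le a_0,b_0,c_0\le K$ and $a_0+b_0+c_0=n$. One exists because $n\ge5$. Put
\[
\delta_0=2\tau+\pi\rho,\qquad\delta_1=2n\delta_0.
\]

\begin{framed}
\noindent\textbf{Algorithm 1.} \emph{Input:} $\widetilde T$ and a valid tolerance $\tau$.
\begin{enumerate}
\item Compute $m_k$, $c_t$, $\alpha_t$ and $\rho$. Build the tree of admissible labelings, one depth at a time.
\item For each admissible $\ell$ of depth $K$, put $\psi_1=0$ and, for $1\le b<K$,
\[
\psi_{b+1}=\psi_b-\begin{cases}2\ell(1,b)\beta(1,b)&\text{if $(1,b)$ is hard},\\2\beta(1,b)&\text{if $(1,b)$ is soft}.\end{cases}
\]
\item For each of the at most $2n$ angles $\varphi$ with $n\varphi=\pm2\alpha_w-\psi_{a_0}-\psi_{b_0}-\psi_{c_0}$, choose angles $\vartheta_k$ with $2\vartheta_k=\psi_k+k\varphi$ for $1\le k\le K$. Put $\vartheta_{-k}=-\vartheta_k$, and $\vartheta_{n/2}=0$ if $n/2\in F$.
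\item Look for bits $u_k=u_{-k}$, for $k\in F\setminus\{0\}$, such that
\begin{equation}\label{eq:bits}
(-1)^{u_a+u_b+u_c}\,c_t\cos(\vartheta_a+\vartheta_b+\vartheta_c)>0\quad\text{for all triples $t=(a,b,c)$ with }|c_t|>\delta_1.
\end{equation}
Unless one of these cosines vanishes, this is a linear system over $\mathbb F_2$. If there is a solution, take any one and form the candidate $y$ with $\hat y[0]=m_0$ and $\hat y[k]=(-1)^{u_k}m_ke^{i\vartheta_k}$.
\item Output the candidate that minimizes $\|T(y)-\widetilde T\|$.
\end{enumerate}
\end{framed}

\begin{proposition}\label{prop:main}
In the setting of Lemma~\ref{lem:read}, for any valid tolerance $\tau$, Algorithm~1 runs in time $\mathrm{poly}(n)$ and outputs $y$ with $\|T(y)-T(x)\|\le(nL)^C\tau$.
\end{proposition}

\section{Analysis of the Search}\label{sec:search}

\subsection{Branching Forces a Symmetry}

\begin{lemma}\label{lem:local}
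Let $s,s'$ be local solutions on a set $S\subseteq\{0,\dots,k\}$ that contains $0$ and $k$. Call the triangles $0jk$ \emph{top} triangles. Suppose that $s$ and $s'$ agree on all hard triangles that are not top, and disagree on some hard top triangle. Then:
\begin{enumerate}
\item[(i)] they disagree on every hard top triangle;
\item[(ii)] for $0<i<j<k$ in $S$, the triangles $0ij$ and $ijk$ are either both soft, or both hard with the same sign under $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a triangle $t$ \emph{flipped} if $s(t)\ne s'(t)$. Put $\eta(t)=2s(t)\beta(t)$, so that $\sin\eta(t)=s(t)h(t)$. The four triangles on any four points fall into two groups, flipped and unflipped. Subtract and add the conditions~\eqref{eq:local} for $s$ and $s'$. This shows that the sum of $\eta$ over either group, with the signs in~\eqref{eq:local}, is within $8\tau$ of $0$. By~\eqref{eq:gap}, a hard triangle cannot be alone in its group. Moreover, if its group has exactly two members, then the other member is hard too.

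Let $0ak$ be hard and flipped. We claim that
\begin{equation}\label{eq:negligible}
\text{every unflipped top triangle $0jk$ has }|\eta(0jk)|\le8\tau.
\end{equation}
Consider the four points $0,a,j,k$. The flipped group contains $0ak$ and omits $0jk$. It cannot have one member. It cannot have two, since the second would be hard, flipped and not top. So it has three members, and $0jk$ is alone in the unflipped group. This proves~\eqref{eq:negligible}, and (i) follows.

For (ii), consider the four points $0,i,j,k$, and suppose that $0ij$ is hard. Then it is unflipped. By~\eqref{eq:negligible}, the top triangles contribute at most $16\tau$ to the sum over the unflipped group. If $ijk$ were flipped we would get $|\eta(0ij)|\le24\tau$, which is impossible. Hence $|\eta(0ij)-\eta(ijk)|\le24\tau$. Take sines and use $h(0ij)>\rho+24\tau$. It follows that $ijk$ is hard and has the same sign as $0ij$. The same argument applies with the two triangles exchanged.
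\end{proof}

\begin{corollary}\label{cor:fork}
Every node of the tree has at most two children, and they can be found in polynomial time. If a node $\ell$ of depth $k-1$ has two children, then
\begin{equation}\label{eq:palindrome}
\ell(a,b)=\ell(b,c)\qquad\text{for all }a,b,c\ge1\text{ with }a+b+c=k.
\end{equation}
\end{corollary}

\begin{proof}
Two distinct children differ on some hard pair $(a',k-a')$. For any $0<i\le j<k$, apply Lemma~\ref{lem:local} to their local solutions on $\{0,a',i,j,k\}$. By (i), the children are negatives of each other on level $k$, so there is no third child. Part (ii), with $i=a$ and $j=a+b$, gives~\eqref{eq:palindrome}.

If level $k$ has no hard pair, there is only one possible child. Otherwise fix a hard triangle $0a'k$ and try each of its two signs. For every other hard triangle $0jk$, part (i) shows that at most one sign is compatible with that choice, with the parent, and with a local solution on $\{0,a',j,k\}$. This leaves at most two possible children, which we test directly.
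\end{proof}

We call a node of depth $k-1$ with two children a \emph{fork at level $k$}. Taking $b=1$ in~\eqref{eq:palindrome} shows that the word $\ell(1,1),\dots,\ell(1,k-2)$ is a palindrome at a fork. We will use the full two-dimensional symmetry, because with noise the two children may differ only on pairs with $a,b>1$.

\subsection{Counting the Branches}

\begin{lemma}\label{lem:count}
The tree has at most $K^7$ nodes of each depth.
\end{lemma}

\begin{proof}
Consider the path from the root to a node $\ell$. Let $k_1<k_2<\cdots$ be the levels of the forks at which the path chooses a child. Put $k_0=1$ and $p_i=k_i-k_{i-1}$.

\emph{Step 1: two forks give a period.} For $i\ge2$,
\begin{equation}\label{eq:period}
\ell(a,b)=\ell(a-p_i,b)\qquad\text{whenever }a>p_i\text{ and }a+b<k_i.
\end{equation}
Indeed, with $c=k_i-a-b$, both sides equal $\ell(b,c)$, by~\eqref{eq:palindrome} at levels $k_i$ and $k_{i-1}$.

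\emph{Step 2: breaking a short period delays all later forks.} Call the $i$-th fork \emph{long} if $p_i>k_i/4$, and \emph{short} otherwise. The first fork is long. At a short fork, at most one child satisfies
\begin{equation}\label{eq:continue}
\ell(a,b)=\ell(a-p_i,b)\qquad\text{for all }a\ge b\text{ with }a+b=k_i,
\end{equation}
since these equations determine the whole level. At each short fork of the tree, choose one child that violates~\eqref{eq:continue} and call it \emph{exceptional}. We claim that if the path takes the exceptional child at its $i$-th fork, then
\begin{equation}\label{eq:delay}
p_j\ge k_i/4\qquad\text{for all }j>i.
\end{equation}
Suppose instead that $p_j<k_i/4$. If $a\ge b$ and $a+b=k_i$, then $a\ge k_i/2>p_i+p_j$. Applying~\eqref{eq:period} for $j$, then $i$, then $j$ gives
\[
\ell(a,b)=\ell(a-p_j,b)=\ell(a-p_j-p_i,b)=\ell(a-p_i,b).
\]
This is~\eqref{eq:continue}, a contradiction.

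\emph{Step 3: a random descent.} Walk down from the root as follows. At a long fork, choose a child uniformly. At a short fork, choose the exceptional child with probability $2p_i/k_i\le1/2$. At a node with one child, move to it. It suffices to show that the walk visits $\ell$ with probability at least $K^{-7}$, since it visits at most one node of each depth.

A choice at a long fork has probability $1/2\ge(3/4)^{5/2}\ge(k_{i-1}/k_i)^{5/2}$. A non-exceptional choice at a short fork also has probability at least $(k_{i-1}/k_i)^{5/2}$, because $1-2v\ge(1-v)^{5/2}$ for $0\le v\le1/4$. The product of all these probabilities is at least $K^{-5/2}$.

Suppose the path makes exceptional choices at levels $e_1<\dots<e_m$, with $m\ge1$. The first has probability at least $1/e_1$. By~\eqref{eq:delay}, the $j$-th has probability at least $e_{j-1}/(2e_j)$ for $j\ge2$, and $e_j\ge\frac54e_{j-1}$. So $(5/4)^{m-1}\le K$, which gives $2^{m-1}\le K^{7/2}$. The exceptional choices thus contribute at least $2^{-(m-1)}/e_m\ge K^{-9/2}$. Multiplying the two bounds finishes the proof.
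\end{proof}

\subsection{Accuracy of the Output}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The running time is polynomial by Corollary~\ref{cor:fork} and Lemma~\ref{lem:count}. For accuracy, follow the algorithm on the true labeling $\ell^*$.

By~\eqref{eq:soft}, the angle subtracted in Step~2 is within $\delta_0$ of $2\omega(1,b)$. Since $2\theta_{b+1}=2\theta_b+2\theta_1-2\omega(1,b)$, we get
\[
|2\theta_k-\psi_k-2k\theta_1|\le(k-1)\delta_0\qquad(1\le k\le K).
\]
Sum this over $k=a_0,b_0,c_0$. For one choice of sign, $2n\theta_1$ is then within $n\delta_0$ of $\pm2\alpha_w-\psi_{a_0}-\psi_{b_0}-\psi_{c_0}$. So some $\varphi$ in Step~3 has $|\varphi-2\theta_1|\le\delta_0$. For this $\varphi$ we have $|2\theta_k-2\vartheta_k|\le2k\delta_0\le n\delta_0$. Hence there are bits $u^*_k$ with
\begin{equation}\label{eq:truebits}
|\theta_k-\vartheta_k-\pi u^*_k|\le n\delta_0/2\qquad(k\in F\setminus\{0\}).
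\end{equation}
This includes $k=n/2$, where $\theta_k\in\{0,\pi\}$.

For bits $u$ and a triple $t=(a,b,c)$, write $c_t(u)=(-1)^{u_a+u_b+u_c}\cos(\vartheta_a+\vartheta_b+\vartheta_c)$. Then
\[
|c_t(u^*)-c_t|\le\tfrac32n\delta_0+\eps_1\le\delta_1.
\]
So $u^*$ solves~\eqref{eq:bits}. Let $u$ be the solution that the algorithm takes. If $|c_t|>\delta_1$, then $c_t(u)=c_t(u^*)$. Otherwise $|c_t(u)|=|c_t(u^*)|\le2\delta_1$. In either case $|c_t(u)-c_t|\le3\delta_1=O(n^3\tau)$.

The numbers $c_t(u)$ are the cosines of the candidate $y$, and its magnitudes have error at most $\eps_1\le\tau$. Lemma~\ref{lem:entries} now gives $\|T(y)-T(x)\|\le(nL)^C\tau$. Selecting a different candidate in Step~5 adds at most $2\eps\le2\tau$.
\end{proof}

\begin{remark}
The proof uses only the estimates $m_k$ and $c_t$. It therefore also applies to the odd-length projected model of~\cite{BKBE}, where these quantities are obtained from the first three moments. It applies to band-limited signals under $O(2)$ as well. There, triples sum to zero in $\Z$, and one rotates so that $\theta_1=0$ and takes $\varphi=0$ in Step~3.
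\end{remark}

\section{Stability for Separated Signals}\label{sec:stability}

We now give an explicit condition under which nearby third moments come from nearby orbits.

\begin{definition}
Let $0<\gamma\le1$. A non-vanishing signal is \emph{$\gamma$-separated} if
\[
|\sin(\theta_{a_1}+\dots+\theta_{a_m})|\ge\gamma
\]
whenever $m\in\{3,4\}$, the frequencies $a_i\in\Z_n\setminus\{0,n/2\}$ sum to zero, and no two of them sum to zero.
\end{definition}

\begin{lemma}\label{lem:stable}
Let $n\ge9$, and let $x$ be $L$-bounded and $\gamma$-separated. If $y$ is a signal with $\|T(y)-T(x)\|\le\eps\le\gamma^2(nL)^{-C}$, then $\dist(x,y)\le(nL)^C\eps/\gamma$.
\end{lemma}

\begin{proof}
Use primes for the phases of $y$, and put $\kappa=\pi\eps_1/\gamma$. For large $C$ we have $\kappa\le\gamma/(4n)$. Apply Lemmas~\ref{lem:read} and~\ref{lem:tol} with $\widetilde T=T(y)$. Whenever $a,b,a+b\notin\{0,n/2\}$, there is a unique sign $s(a,b)=s(b,a)$ with $|\omega'(a,b)-s(a,b)\omega(a,b)|\le\kappa$.

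\emph{Comparing four signs.} Suppose that all four terms in~\eqref{eq:cocycle} come from ordinary triples, and that $a+c$, $a-c$ and $a+2b+c$ are non-zero modulo $n$. We claim that the four signs are equal. If not, compare~\eqref{eq:cocycle} for $x$ and $y$. The terms with either given sign have a sum $\lambda$ with $|2\lambda|\le4\kappa$, so $|\sin\lambda|<\gamma$. We may take $\lambda$ to be a single term, or $\omega(a,b)$ plus one other term. In the latter case $\lambda$ is the sum of the phases at one of
\[
(a,\,b,\,c,\,-a-b-c),\qquad(b,\,-a-b,\,-b-c,\,a+b+c),\qquad(a,\,-a-b,\,-c,\,b+c).
\]
By our assumptions, none of these contains two frequencies that sum to zero. Both cases contradict separation, which proves the claim.

\emph{Propagating the signs.} Since $n\ge9$, we have $K\ge4$. The claim applies to all positive $a,b,c$ with $a+b+c\le K$ and $a\ne c$. The choice $(1,1,2)$ shows that all pairs of level at most $4$ have the same sign. Given a pair $(a,b')$ of level at least $5$ with $a\le b'$, write $b'=b+c$ with $c\in\{1,2\}\setminus\{a\}$. Then $s(a,b')=s(a,b)$. By induction all pairs have the same sign. After reflecting $y$, we may assume that it is $+1$.

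The claim also applies to $(1,2,c)$ with $c=n-K-2\in\{K-1,K\}$. Indeed, $b+c\equiv-K$, $a+b+c\equiv1-K$ and $a+2b+c\equiv3-K$, while $3\le c\le K$. So $s(3,c)=+1$, where $\omega(3,c)=\theta_3+\theta_c+\theta_{K-1}$ and $3+c+(K-1)=n$.

\emph{Comparing the phases.} Put $v_k=\theta'_k-\theta_k$. The pairs $(1,b)$ give $|v_k-kv_1|\le(k-1)\kappa$ for $1\le k\le K$. Together with $|v_3+v_c+v_{K-1}|\le\kappa$, this gives $|nv_1|\le n\kappa$. After shifting $y$ we have $|v_1|\le\kappa$, and hence $|v_k|\le n\kappa$ for $1\le k\le K$.

Finally, suppose that $n/2\in F$. Separation at $(1,1,K,K)$ gives $|\cos(\theta_1+\theta_K)|\ge\gamma/2$. If $\hat x[n/2]$ and $\hat y[n/2]$ had opposite signs, the cosines of $x$ and $y$ at the triple $(1,K,n/2)$ would differ by at least $\gamma-2n\kappa>\eps_1$. So the signs agree. By Lemma~\ref{lem:read}, each Fourier coefficient of $y$ is now within $\eps_1+Ln\kappa$ of that of $x$.
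\end{proof}

\begin{lemma}\label{lem:smooth}
Let $x=x_0+\nu Z$ be as in Theorem~\ref{thm:samples}(b). With probability at least $1-\delta/2$, the signal $x$ is $L$-bounded and $\gamma$-separated, where $L=1/\gamma=(n/(\nu\delta))^C$.
\end{lemma}

\begin{proof}
The coefficients $\hat x[k]$, for $k\in F$ with $0\le k\le n/2$, are independent real or complex Gaussians. Each has variance $\nu^2$ and a mean $\mu$ with $|\mu|\le1$. So $|\hat x[k]|<1/L$ has probability $O(1/(\nu L))$, and $|\hat x[k]|>L$ has probability $O(1/L^2)$. For $1\le k\le K$, the density of $\theta_k$ is at most
\[
\frac1{\pi\nu^2}\int_0^\infty v\,e^{-(v-|\mu|)^2/\nu^2}\,dv\le\frac1\nu.
\]
Each sum in the definition of separation is an integer combination of $\theta_1,\dots,\theta_K$. It has a non-zero coefficient, since no two frequencies cancel. Conditioning on the other phases shows that its sine has modulus below $\gamma$ with probability at most $2\pi\gamma/\nu$. There are at most $2n^3$ such sums, and a union bound completes the proof.
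\end{proof}

\section{Putting it Together: Proofs of Main Results}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Run Algorithm~1 with $\tau=0$, so that $\rho=\delta_0=\delta_1=0$. By Proposition~\ref{prop:main}, the output satisfies $T(y)=T(x)$.

Keep those choices $(\ell,\varphi)$ for which $|\cos(\vartheta_a+\vartheta_b+\vartheta_c)|=|c_t|$ for all triples. For each of them, every solution of~\eqref{eq:bits} gives a signal with third moment $T(x)$, and different solutions give different signals. Conversely, let $T(x')=T(x)$. The proof of Proposition~\ref{prop:main} applies equally to $x'$, and~\eqref{eq:truebits} shows that $x'$ arises in this way. The signals with third moment $T(x)$ thus form at most $2nK^7$ families, each indexed by the solutions of a linear system over $\mathbb F_2$. If some family has more than $2n$ members, the orbit is not determined. Otherwise we list all members and compare them with the orbit of $y$.

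A signal is non-vanishing and $\gamma$-separated for some $\gamma>0$ unless one of finitely many non-zero polynomials vanishes at it. These are the $|\hat x[k]|^2$ and the $\operatorname{Im}(\hat x[a_1]\cdots\hat x[a_m])$. The generic statement now follows from Lemma~\ref{lem:stable} with $\eps=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}]
Apply Proposition~\ref{prop:main} with $\tau=3\sqrt{\eps_1}$, which is valid by Lemma~\ref{lem:tol}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
Let $\widetilde T$ be the sample average of the tensor with entries
\[
Y[i]Y[j]Y[k]-\sigma^2\big(Y[i]\mathbf 1_{j=k}+Y[j]\mathbf 1_{i=k}+Y[k]\mathbf 1_{i=j}\big).
\]
Its mean is $T(x)$. For $L$-bounded $x$ we have $\|Pg\cdot x\|\le2L\sqrt n$, so $\E\|\widetilde T-T(x)\|^2\le Cn^3(L+\sigma)^6/N$. By Markov's inequality, with probability at least $1-\delta/2$,
\begin{equation}\label{eq:sampling}
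\|\widetilde T-T(x)\|\le\eps:=\Big(\frac{Cn^3(L+\sigma)^6}{\delta N}\Big)^{1/2}.
\end{equation}

(a) If $T(y_j)\to T(x)$, then the signals $y_j$ are bounded by Lemma~\ref{lem:read}, and every limit point lies in the orbit of $x$. Hence $\Delta(x,r)>0$. For the stated $N$, we have $\eps\le L^{-C}$, and Theorem~\ref{thm:noisy} gives $\|T(y)-T(x)\|<\Delta(x,r)$. Therefore $\dist(x,y)<r$.

(b) Condition on the event in Lemma~\ref{lem:smooth}, and run Algorithm~1 with the valid tolerance $\tau=\pi\eps_1/\gamma$. For the stated $N$, \eqref{eq:sampling} gives $\eps\le r(\nu\delta/n)^{C'}$, where $C'$ can be made as large as we wish by increasing $C$. Proposition~\ref{prop:main} gives $\|T(y)-T(x)\|\le(nL)^C\eps/\gamma$. Lemma~\ref{lem:stable} then gives $\dist(x,y)\le r$.
\end{proof}

\section{Limits of Recovery from the Third Moment}\label{sec:limits}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
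Let $\hat x[0]=1$, let $\hat x[k]=\pm i$ for $1\le k\le K$, and let $\hat x[n/2]=1$ if $n/2\in F$. For every choice of signs, $B_x$ vanishes on all ordinary triples. The only other triples are $\pm(a,K+1-a,n/2)$. So all choices with $\hat x[a]=\hat x[K+1-a]$ have the same third moment. There are at least $2^{K/2}\ge2^{(n-2)/4}$ of them, and an orbit has at most $2n$ elements.
\end{proof}

In part (b) we work in the Turing model. The input is the list of values of $B_x$, which will be rational, and the output is the list of Fourier coefficients of $y$.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
We reduce from not-all-equal 3-satisfiability without negations, which is NP-complete~\cite{Sch}.

\emph{A graph.} Start with a disjoint edge for each variable and a disjoint triangle $w_1w_2w_3$ for each clause. For each occurrence of a variable in a clause, add a strip on vertices $v_1,\dots,v_8$, in which $v_iv_j$ is an edge when $|i-j|\in\{1,2\}$. Here $(v_1,v_2)$ is the edge of the variable, in a fixed direction. The pair $(v_7,v_8)$ is $(w_1,w_2)$, $(w_2,w_3)$ or $(w_3,w_1)$, according to the position of the occurrence. The other four vertices are new. The only triangles of this graph $\Gamma$ are those of the strips and of the clauses.

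Call an orientation of $\Gamma$ \emph{good} if all strip triangles are directed cycles and no clause triangle is. The triangles of a strip are all cyclic exactly when its edges $v_iv_{i+1}$ all point the same way and its chords point the other way. Hence good orientations correspond to satisfying assignments.

\emph{A moment.} Add a vertex $o$ adjacent to all others. Greedily choose non-negative integers $p_v$ of polynomial size, one for each vertex, such that different multisets of three vertices have different sums. Let $n$ be even and larger than $6\max p_v$. Give the directed edge $(u,v)$ the frequency $p_v-p_u$. These frequencies are distinct, and three of them sum to zero modulo $n$ only if the edges form a directed triangle.

Given a good orientation, define $x$ as follows. Put $\hat x[0]=1$, and put $\hat x=1$ at the frequencies of edges containing $o$. For each oriented edge $u\to v$ of $\Gamma$, put $\hat x[\pm(p_v-p_u)]=e^{\pm\pi i/3}$. All other coefficients are zero. Then $B_x$ equals $-1$ on strip triangles, and $1/2$ on clause triangles and on triangles containing $o$. So $B_x$ does not depend on the orientation, and we can write it down from the formula.

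\emph{Decoding.} Suppose $\|T(y)-T(x)\|\le c$ with $c$ small. Then $\hat y[0]$, and $|\hat y|$ at each edge frequency, are close to $1$. For an edge $uv$ of $\Gamma$, let $\lambda(u,v)=-\lambda(v,u)$ be the phase of $y$ around the triangle $o,u,v$. It is close to $\pm\pi/3$. Orient the edge as $u\to v$ if the sign is positive. The phase of $y$ around a triangle $u,v,w$ of $\Gamma$ is $\lambda(u,v)+\lambda(v,w)+\lambda(w,u)$. Its cosine is close to $-1$ if the triangle is cyclic, and close to $1/2$ otherwise. So the orientation is good. Running a supposed algorithm with a time limit and checking the decoded assignment therefore decides satisfiability.
\end{proof}

\section{Proof of the Rank Conjectures}\label{sec:rank}

We first recall what we need from~\cite[Sections~4 and~5]{WW}. Let $n=2d$, let $x$ be non-vanishing, and let $z=(z_a)$ be the restriction of $\hat x$ to the odd frequencies. Call two odd frequencies $a,b$ \emph{usable} if the model is dihedral, or if $a+b\not\equiv d\pmod n$. The operator $A$ of~\cite{WW} acts on complex symmetric matrices indexed by the odd frequencies. Its kernel is cut out by the equations
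\[
\hat x[-a-b]\,W(a,b)+\hat x[a+b]\,W(-a,-b)=0\qquad\text{for usable }a,b.
\]
Put $\mathcal U=\operatorname{span}(zz^\top)\oplus\ker A$. The matrix $M_{\mathrm{dMRA}}$ or $M_{\mathrm{pMRA}}$ represents the map given by the $2\times2$ minors, restricted to a complement of the line through $z^{\otimes4}$ in the symmetric square of $\mathcal U$. The kernel of the unrestricted map consists of the fully symmetric $4$-tensors. So a non-zero kernel vector of the matrix gives a symmetric $4$-tensor that is not a multiple of $z^{\otimes4}$ and whose matrix slices all lie in $\mathcal U$.

\begin{lemma}\label{lem:cubic}
Let $4\mid d$, with $d\ge8$ in the projected model. For generic $x$, every symmetric $3$-tensor whose matrix slices lie in $\mathcal U$ is a multiple of $z^{\otimes3}$.
\end{lemma}

\begin{proof}
Write the tensor as $q(a,b,c)z_az_bz_c$, and put $r(a,b)=e^{-2i\omega(a,b)}$. Then $r(-a,-b)=1/r(a,b)$ and $r(a,-a)=1$. The hypothesis says that there are scalars $p(c)$ with
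\begin{equation}\label{eq:slice}
q(a,b,c)+r(a,b)\,q(-a,-b,c)=(1+r(a,b))\,p(c)\qquad\text{for usable $a,b$ and all $c$}.
\end{equation}
Since $4\mid d$, the frequencies $a,\pm a$ are always usable. Taking $b=-a$ gives $q(a,-a,c)=p(c)$.

\emph{Step 1: $p$ is constant.} Suppose that $a\not\equiv\pm c$, that $a-c\not\equiv d$, and that $a,c$ are usable. Then $a,-c$ are usable too. Write
\[
r_1=r(a,c),\qquad r_2=r(a,-c),\qquad r_3=r(c,c),\qquad r_4=r(a,a).
\]
Equation~\eqref{eq:slice} gives $q(a,c,c)=(1+r_1)p(c)-r_1p(-a)$ and $q(a,-c,-c)=(1+r_2)p(-c)-r_2p(-a)$. Substitute these into~\eqref{eq:slice} for $(c,c,a)$ to obtain
\[
(1+r_1)p(c)+r_3(1+r_2)p(-c)=(1+r_3)p(a)+(r_1+r_3r_2)p(-a).
\]
The same relation holds with $(a,c)$ replaced by $(-a,c)$ or by $(c,a)$. Subtract a multiple of $z^{\otimes3}$ so that $p(a)=0$. The three relations become
\begin{align*}
(1+r_1)\,p(c)+r_3(1+r_2)\,p(-c)&=(r_1+r_2r_3)\,p(-a),\\
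r_1(1+r_2)\,p(c)+r_2r_3(1+r_1)\,p(-c)&=r_1r_2(1+r_3)\,p(-a),\\
r_2(1+r_4)\,p(c)+(r_1r_2+r_4)\,p(-c)&=r_4(1+r_2)\,p(-a).
\end{align*}
The left sides of the first two have determinant $r_3(r_1-r_2)(r_1r_2-1)$, which is generically non-zero. Solving gives
\[
p(c)=\frac{r_2(r_1-r_3)}{r_1r_2-1}\,p(-a),\qquad p(-c)=\frac{r_1(r_2r_3-1)}{r_3(r_1r_2-1)}\,p(-a).
\]
The third relation then reads $G\,p(-a)=0$, where
\[
G=r_3(r_4-r_3r_2^2)+(r_1r_2^2r_3+r_2r_3r_4-r_1^2r_2-r_1r_4)+r_2^2r_3(r_1^2-r_3r_4).
\]
The three summands have degrees $2$, $3$ and $4$ in $e^{-2i\theta_a}$. Moreover,
\[
\frac{r_4}{r_3r_2^2}=\exp\big(2i(\theta_{2a}-\theta_{2c}-2\theta_{a-c})\big).
\]
The phase $\theta_{a-c}$ is a free variable, since $a-c\not\equiv0,d$. It could cancel from this expression only if $2a\equiv a-c$, which we excluded. So $G$ is not identically zero, and generically $p$ is constant on $\{\pm a,\pm c\}$.

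In the dihedral model this applies to any two classes $\{\pm a\}\ne\{\pm c\}$, after replacing $c$ by $-c$ if necessary. In the projected model it applies unless $\{\pm c\}=\{\pm(d-a)\}$. This exception is a perfect matching on the $d/2\ge4$ classes, and the complement of such a matching is connected. So $p$ is constant in both models, and we may assume that $p=0$.

\emph{Step 2: $q=0$.} Fix $a,b,c$ and consider the four vertices
\[
(a,b,c),\quad(a,-b,-c),\quad(-a,b,-c),\quad(-a,-b,c).
\]
Any two differ by negating two entries. Join them if those entries are usable. Along an edge, \eqref{eq:slice} multiplies $q$ by a factor $-r(\cdot,\cdot)$.

For each choice of two positions, at most one of the two corresponding edges is missing. An edge is missing only if the classes in those positions are matched as above, and this cannot hold for all three choices. So at most two edges are missing, and if two are missing they share a vertex. The graph is thus connected and contains a triangle. Going around the triangle multiplies $q$ by minus a product of three values of $r$. This factor equals $-1$ when all phases vanish, so generically it is not $1$. Hence $q$ vanishes on the triangle, and then at all four vertices.
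\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $x$ be generic, and let $Q$ be a symmetric $4$-tensor whose matrix slices lie in $\mathcal U$. Fix its last index and apply Lemma~\ref{lem:cubic}. This gives $Q=z^{\otimes3}\otimes v$ for some vector $v$. By symmetry, $v$ is a multiple of $z$. So the matrix has trivial kernel at $x$, and some maximal minor is a non-zero polynomial.
\end{proof}

\section{Future Directions}\label{sec:future}

\paragraph{Sharper bounds.}
We do not know whether $\sqrt\eps$ can be replaced by $\eps$ in Theorem~\ref{thm:noisy} for all $L$-bounded signals. That would improve $\Delta^{-4}$ to $\Delta^{-2}$ in Theorem~\ref{thm:samples}(a). The loss comes from bispectral phases near $0$ or $\pi$, and Lemma~\ref{lem:tol} removes it when there are none. We have not optimized the powers of $n$, including the exponent in Lemma~\ref{lem:count}.

\paragraph{Heterogeneity.}
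Dihedral MRA is cyclic MRA with a mixture of two signals, one the reversal of the other. It would be interesting to know whether a comparable bound on branching holds for mixtures of unrelated signals.

\end{document}
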